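# The *hp*-FEM is free of pollution on polyhedra, and needs no Gevrey regularity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the conforming $hp$ finite element method for time-harmonic waves is quasi-optimal, uniformly in the wavenumber $k$, with $O(k^3)$ unknowns on every three-dimensional polyhedral geometry. As usual, the solution operator is assumed to be $O(k^m)$ for some $m$. Screens, interfaces, mixed boundary conditions and systems such as elasticity are allowed. The coefficients need only be piecewise $W^{m,\infty}$, and this order is sharp. For smooth geometries we remove the Gevrey hypotheses of Galkowski, Meliani and Spence, answering a question of theirs.

## 1. Introduction

Resolving waves of wavenumber $k$ in dimension $d$ takes about $k^d$ unknowns. A Galerkin method is *free of pollution* if it is quasi-optimal, uniformly in $k$, with $O(k^d)$ unknowns.

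### Previous results

Melenk and Sauter [17, 18] proved that the $hp$-FEM has this property when $p\gtrsim\log k$, $hk/p$ is small, and the solution operator is polynomially bounded in $k$. They treated constant coefficients on analytic domains and on convex plane polygons. Later work covers:

- all plane polygons, with geometric refinement at the corners (Esterhazy–Melenk [8]);
- smooth coefficients that are analytic near an analytic obstacle [15, 10];
- piecewise analytic coefficients with analytic interfaces (Bernkopf–Chaumont-Frelet–Melenk [3]);
- piecewise $C^\infty$ coefficients, provided the boundaries, interfaces and element maps are Gevrey and the coefficients are Gevrey at those surfaces (Galkowski–Meliani–Spence [11]);
- the same Gevrey scatterers inside a Cartesian perfectly matched layer (PML), whose corners are removed by reflection (Galkowski [9]).

To my knowledge, no result covers a general polyhedron in three dimensions, even for the constant-coefficient Helmholtz equation. The weighted analytic regularity theory in polyhedra [6] does not track $k$. The $k$-explicit analysis in [5] concerns conical points and lowest-order elements.

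In [11, §1.5] the authors ask whether smoothness alone suffices at boundaries and interfaces. They expect that it does not for the geometry, on general $C^\infty$ triangulations, and give a reason to doubt it for the coefficients.

### What is new

1. The $hp$-FEM is free of pollution on all polyhedral geometries in $\mathbb R^3$, for all systems satisfying a Gårding inequality and a polynomial bound (Theorem 1 and Corollary 2).
2. If the solution operator is $O(k^m)$, then $m$ bounded derivatives of the coefficients suffice. In the nontrapping regime $m=1$, piecewise Lipschitz coefficients are enough. The order $m$ cannot be lowered (Theorem 4).
3. For smooth geometries, $C^\infty$ surfaces, coefficients and element maps suffice, without mesh grading (Theorem 3). This answers both parts of the question in [11] affirmatively in three dimensions.

### Method

The guiding idea comes from the analysis of time-domain boundary elements by Aimi, Di Credico, Gimperlein and Stephan [1, §3.2 and Appendix B], which builds on [16]. After rescaling by the frequency, a wave near an edge or vertex is governed by the static elliptic operator, and the variable along an edge is only a parameter. Meshes designed for static singularities should therefore work at every frequency.

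The singular expansions used in [1] are not available at general polyhedral vertices. We implement the rescaling instead by deforming the domain along vector fields that are tangent to all faces and edges and have length at most $\ell\approx k^{-1}\log k$. On this scale the wave terms cost a factor $e^{Ck\ell}$, which is only a power of $k$. Obtaining analyticity from a deformation parameter is a known device; see [2, 4]. We also use Schatz's duality argument and the frequency filter of [17, 18].

## 2. Setting and results

### Geometry

Let $\Omega\subset\mathbb R^3$ be bounded and open. We call it *polyhedral* if $\Gamma=\partial\Omega$ is a finite disjoint union of *strata*: vertices, open segments (edges), and connected relatively open planar polygons (faces). The relative boundary of each stratum must be a union of strata of lower dimension.

The set $\Omega$ may be disconnected and may lie on both sides of a face. Thus interfaces and screens are faces. No Lipschitz condition is imposed.

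A *mesh* is a conforming triangulation of $\overline\Omega$ by tetrahedra in which every stratum is a union of relatively open simplices. Fix one mesh $\mathcal T_0$.

### The problem

Extend $u\in H^1(\Omega)^N$ by zero, and let $\operatorname{tr}u=(u^+,u^-)$ be its pair of one-sided traces on a face. For each face $F$ fix a subspace $Z_F\subset\mathbb C^{2N}$, and put
$$V=\{u\in H^1(\Omega)^N:\ \operatorname{tr}u\in Z_F\text{ a.e. on each face }F\}.$$
This includes Dirichlet, natural, transmission and sliding conditions.

Write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of $L^2(\Omega)$, and $\|\cdot\|_U$ for the norm of $L^2(U)$. Set $D_ku=(u,k^{-1}\nabla u)$ and equip $V$ with the norm $\|u\|_k=\|D_ku\|$. Consider
$$a(u,v)=\int_\Omega A\,D_ku\cdot\overline{D_kv}+k^{-1}\sum_F\int_F B_F\operatorname{tr}u\cdot\overline{\operatorname{tr}v}.\tag{1}$$
The complex matrices $A$ and $B_F$ may depend on $k$. We assume the following, with an integer $m\ge1$ and constants independent of $k$.

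- **(H1)** Each $B_F$, and the restriction of $A$ to each component of $\Omega$, extends to $\mathbb R^3$ with bounded $W^{m,\infty}$ norm.
- **(H2)** $\operatorname{Re}a(u,u)\ge c_a\|u\|_k^2-C_0\|u\|^2$ on $V$, with $c_a>0$.
- **(H3)** The operator $V\to V'$ defined by $a$ has an inverse of norm at most $Ck^m$.

The multiplicative trace inequality on the tetrahedra of $\mathcal T_0$ gives $|a(u,v)|\le C_a\|u\|_k\|v\|_k$. For linear elasticity, (H2) follows from Korn's inequality on those tetrahedra. Hypothesis (H3) is the standing assumption of the $hp$ theory; for scalar scattering it holds at most frequencies [14].

### Meshes

For an edge $S$, let $\pi_S$ be the orthogonal projection onto the plane normal to $S$. For a vertex, let $\pi_S=I$. We impose the following on a mesh $\mathcal T$ and its elements $K$.

- **(M1)** $\operatorname{diam}K\le h$.
- **(M2)** $|\pi_S(x-y)|\le G(\operatorname{dist}(x,S)+\varepsilon)$ for all $x,y\in K$ and every edge or vertex $S$ of $\Gamma$.
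- **(M3)** Each $K$ contains a ball of radius $k^{-\nu}\varepsilon$. There are at most $k^\nu$ elements. Elements that meet have volume ratio at most $k^\nu$. At most $\nu$ elements share a point.

Condition (M2) is anisotropic geometric grading down to scale $\varepsilon$. Condition (M3) is a mild nondegeneracy requirement.

Let $V_p\subset V$ consist of the functions that are polynomials of degree at most $p$ on each element. We call $V_p$ *quasi-optimal* if, for every $u\in V$, there is a unique $u_p\in V_p$ with $a(u-u_p,v)=0$ for all $v\in V_p$, and
$$\|u-u_p\|_k\le \frac{2C_a}{c_a}\min_{v\in V_p}\|u-v\|_k.\tag{2}$$

**Theorem 1.** *Let $\Omega$ be polyhedral and fix $\nu$. There is $L_0$ such that, for all $L\ge L_0$ and $\beta>0$, there are $c_*,k_0>0$ with the following property. Suppose that $k\ge k_0$, that (H1)–(H3) hold, and that (M1)–(M3) hold with $\varepsilon=k^{-L}$ and $G\le\nu$. If*
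$$p\ge\beta\log k,\qquad hk\le c_*p,\qquad G\log k\le c_*p,\tag{3}$$
*then $V_p$ is quasi-optimal.*

In particular, any fixed grading constant $G$ is allowed when $p\ge C\log k$.

**Corollary 2.** *Under (H1)–(H3), on every polyhedral $\Omega$ and for all large $k$, there are explicit quasi-optimal spaces $V_p$ of dimension $O(k^3)$.*

For example, the interior impedance problem for $\Delta+k^2$ on any Lipschitz polyhedron satisfies (H3) with $m=4$ [8, Theorem 2.5]. For that problem the corollary is unconditional.

### Smooth geometries

Now let $\Gamma$ be a finite disjoint union of closed $C^\infty$ surfaces, which play the role of the faces. A *smooth mesh* is a conforming mesh of curved tetrahedra $K=\mathcal R_K(K^\flat)$, with $K^\flat$ straight, such that $\Gamma$ is a union of element faces. The diffeomorphisms $\mathcal R_K$ satisfy
$$|(D\mathcal R_K)^{-1}|\le\Upsilon_0,\qquad |D^j\mathcal R_K|\le\Upsilon_j\quad(j\ge1)$$
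for an *arbitrary* fixed sequence $(\Upsilon_j)$. Neighbouring elements must induce the same barycentric coordinates on their intersection. The space $V_p$ now consists of mapped polynomials.

**Theorem 3.** *In this setting assume (H2), (H3), and (H1) for every order of derivatives. Given $\nu,\beta>0$, there are $h_0,c_*,k_0>0$ with the following property. Suppose that $k\ge k_0$ and that the tetrahedra $K^\flat$ satisfy (M1) with $h\le h_0$ and (M3) with $\varepsilon=1$. If $p\ge\beta\log k$ and $hk\le c_*p$, then $V_p$ is quasi-optimal.*

This applies to the PML problems of [11] on quasi-uniform meshes with $O(k^3)$ unknowns.

### Sharpness

**Theorem 4.** *Let $\Omega=(0,\pi)^3$, $V=H^1(\Omega)$ and $m\ge1$. For integers $k$, let $W_k\subset V$ be spaces of dimension $O(k^3)$ that approximate $\cos kx_1$ to within $k^{-m}$ in $\|\cdot\|_k$. There are real scalar coefficients $A_k$, with $\|A_k\|_{W^{m,\infty}}=O(\log^{m+1}k)$ and $A_k\to1$ in $C^s$ for every real $s<m$, such that*
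$$a(u,v)=k^{-2}(A_k\nabla u,\nabla v)-(1+ik^{-m})(u,v)$$
*satisfies (H2) and (H3), but for large $k$ the Galerkin method on $W_k$ is either singular or has quasi-optimality constant at least $c\log k$.*

### Conventions

The constants $c,C$, including exponents in $k^C$, are independent of $k$, the mesh, $p$, $L$, $\beta$ and $c_*$. We always take $k$ large in terms of all fixed parameters.

We may assume $h\le C$. We may also assume $p\le k^2$: the spaces $V_p$ are nested, Lemma 5 below needs only an approximation property, and (3) still holds if a larger $p$ is replaced by $\lfloor k^2\rfloor$.

Let $\Sigma$ be the union of the edges and vertices. Write $d_1(x)=\operatorname{dist}(x,\Sigma)$, and let $d_0(x)$ be the distance to the vertices. For fixed finite unions $P,Q$ of compact convex polytopes, Hoffman's error bound gives
$$\operatorname{dist}(x,P\cap Q)\le C\big(\operatorname{dist}(x,P)+\operatorname{dist}(x,Q)\big),\qquad x\in\overline\Omega,\tag{4}$$
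with the convention $\operatorname{dist}(x,\emptyset)=1$. Applying this to closures of strata gives $c_0\in(0,1)$ such that, for $x\in\overline\Omega$:

- **(P1)** The ball $B(x,c_0d_1(x))$ meets at most one stratum, necessarily a face.
- **(P2)** If $B(x,c_0d_0(x))$ meets an edge $S$, then every stratum meeting this ball contains $S$ in its closure.

## 3. Reduction to holomorphic data

Let $\Lambda\ge1$ be a large constant, and put
$$\mu=\Lambda k,\qquad \ell=\frac{\log k}{2\mu},\qquad \mathcal Z=\{\zeta\in\mathbb C^3:|\operatorname{Im}\zeta|\le\ell\}.$$
Let $\mathcal G$ be the set of $g\in L^2(\mathbb R^3)^N$ of norm one with Fourier support in $|\xi|\le\mu$.

**Lemma 5.** *There are $\eta_0,\Lambda_0>0$ such that, if $\Lambda\ge\Lambda_0$, the following condition implies that $V_p$ is quasi-optimal: for every $g\in\mathcal G$ there is $v\in V_p$ with*
$$|(w,g)-a(w,v)|\le\eta_0\|w\|_k\quad\text{for all }w\in V.\tag{5}$$

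*Proof.* Let $e\in V$ satisfy $a(e,V_p)=0$. Extend $e$ by zero, and let $\Pi$ be the Fourier projection onto $|\xi|\le\mu$. Extension by zero from each tetrahedron of $\mathcal T_0$ is bounded on $H^{1/4}$. Hence, with $C$ independent of $\Lambda$,
$$\|e-\Pi e\|_{\mathbb R^3}^2\le C\mu^{-1/2}\|e\|^{3/2}\|e\|_{H^1(\Omega)}^{1/2}\le C\Lambda^{-1/2}\|e\|_k^2.$$
Taking $w=e$ and $g$ proportional to $\Pi e$ in (5) gives $\|\Pi e\|_{\mathbb R^3}\le\eta_0\|e\|_k$.

For small $\eta_0$ and large $\Lambda$, (H2) now yields $\operatorname{Re}a(e,e)\ge\frac12c_a\|e\|_k^2$. This proves uniqueness of $u_p$, hence existence. Since $a(e,e)=a(e,u-v)$ for $e=u-u_p$ and all $v\in V_p$, it also proves (2). ∎

Fix a real Schwartz function $\psi$ whose Fourier transform is supported in the unit ball and equals one near zero. Set $\tilde f=\mu^3\psi(\mu\,\cdot)*f$. A bounded function with Fourier support in $|\xi|\le\mu$ is entire, and at $\zeta$ it is at most $e^{\mu|\operatorname{Im}\zeta|}$ times its supremum on $\mathbb R^3$. Together with Taylor's formula, this gives
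$$\|f-\tilde f\|_\infty\le C_j\mu^{-j}\|\nabla^jf\|_\infty,\qquad \sup_{\mathcal Z}|\nabla\tilde f|\le C\sqrt k\,\|\nabla f\|_\infty.\tag{6}$$
Since $\ell\sqrt k\to0$, the function $\tilde f$ is bounded on $\mathcal Z$, uniformly in $k$, whenever $f\in W^{1,\infty}$.

We say that $z\in V$ *solves a holomorphic problem* if
$$b(z,w)=(g,w)\quad(w\in V),\qquad \|z\|_k\le k^C,$$
where:

- $b$ has the form (1) and satisfies (H2), possibly with other constants;
- its coefficients, on each component and each face, are holomorphic on $\mathcal Z$ and satisfy $|A|+|B_F|\le C$ and $|\nabla A|\le C\sqrt k$ there;
- $g$ is holomorphic on $\mathcal Z$ and $|g|\le k^C$ there.

**Proposition 6.** *Let $\Omega$ be polyhedral and let $z$ solve a holomorphic problem. There are $\gamma,C>0$, independent of $L\ge1$ and $\beta$, such that for the spaces of Theorem 1,*
$$\min_{v\in V_p}\|z-v\|_{H^1(\Omega)}^2\le k^C\varepsilon^{\gamma},$$
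*provided $c_*=c_*(L,\beta)$ is small enough.*

*Proof of Theorem 1, given Proposition 6.* Smooth the coefficients of $a$ separately on each component and each face, obtaining $\tilde a$. By (6), $\|a-\tilde a\|\le C(\Lambda k)^{-m}$. For large $\Lambda$, (H3) and a Neumann series show that $\tilde a$ is invertible, with inverse bounded by $Ck^m$. These constants are independent of $\Lambda$.

Given $g\in\mathcal G$, solve $\tilde a(w,z)=(w,g)$ for all $w\in V$. Then $\|z\|_k\le Ck^m$, and $z$ solves a holomorphic problem with $b$ the adjoint of $\tilde a$. For any $v\in V_p$,
$$|(w,g)-a(w,v)|\le\big(C\Lambda^{-m}+C_a\|z-v\|_k\big)\|w\|_k.$$
Fix $\Lambda\ge\Lambda_0$ with $C\Lambda^{-m}\le\eta_0/2$. Then choose $L_0$ so that the bound in Proposition 6 is at most $k^{-2}$. Lemma 5 applies. ∎

From now on $\Lambda$ is fixed. In Sections 4–7, $z$ solves a holomorphic problem.

## 4. Analytic estimates

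**Lemma 7.** *Let $X$ be a smooth, compactly supported real vector field with $|X|\le\ell$ and $|DX|\le1$. Suppose that $X$ is tangent to every stratum, and in particular vanishes at the vertices. If $X$ equals a constant vector $y$ on an open set $U\subset\Omega$, then*
$$\|\partial_y^jz\|_{H^1(U)}\le k^CC^jj!\qquad(j\ge0),$$
*where $\partial_y=y\cdot\nabla$. The constants are independent of $X$ and $U$.*

*Proof.* For real $|s|\le\frac12$, the map $\Phi_s=\mathrm{id}+sX$ is a diffeomorphism of $\mathbb R^3$.

We show by induction on dimension that $\Phi_s$ maps each stratum $S$ onto itself. For $x\in S$, the path $s\mapsto\Phi_s(x)$ lies in the affine hull of $S$. It cannot reach the relative boundary $\partial S=\Phi_s(\partial S)$, by injectivity. Thus $\Phi_s(S)\subset S$. The image is open in $S$, and it is closed in $S$ because $\Phi_s(S)\cup\partial S$ is compact. So it equals $S$.

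By continuity in $s$, $\Phi_s$ also preserves each component of $\Omega$ and each side of each face. Composition with $\Phi_s$ is therefore an automorphism of $V$.

The form $b_s(u,w)=b(u\circ\Phi_s^{-1},w\circ\Phi_s^{-1})$ is of type (1), with coefficients
$$J_s\,T_s^{\mathsf T}A(x+sX)\,T_s\qquad\text{and}\qquad J_s^F\,B_F(x+sX).$$
Here $J_s=\det(I+sDX)$, the factor $J_s^F$ is the determinant of the restriction of $I+sDX$ to the plane of $F$, and $T_s(u,\xi)=(u,\xi(I+sDX)^{-1})$.

These coefficients are holomorphic and uniformly bounded for *complex* $|s|<\frac12$. So are the operators
$$P_s:V\to V',\qquad P_su=b_s(u,\cdot)+C_0(u,\cdot).$$
The operator $P_0$ is coercive. By Cauchy's inequality there is therefore a constant $s_0>0$ such that $P_s^{-1}$ and $\dot P_s$ are uniformly bounded for $|s|\le s_0$.

For real $s$, put $z_s=z\circ\Phi_s$ and $g_s=J_s\,g(x+sX)$. Then
$$z_s=P_s^{-1}(C_0z_s+g_s).\tag{7}$$
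Since $z\in H^1(\Omega)$, the map $s\mapsto z_s$ is $C^1$ into $L^2(\Omega)$, with
$$\dot z_s=Y_sz_s,\qquad Y_su=\nabla u\,(I+sDX)^{-1}X.$$
The family $Y_s$ is holomorphic, and $\|Y_s\|_{V\to L^2}\le2k\ell\le\log k$. By (7), $s\mapsto z_s$ is in fact $C^1$ into $V$, and
$$\dot z_s=P_s^{-1}(C_0Y_s-\dot P_s)z_s+P_s^{-1}\dot g_s.$$

This is a linear differential equation in $V$. Its operator is holomorphic with norm at most $C\log k$, and its source is holomorphic with norm at most $k^C$. Hence $z_s$ extends holomorphically to $|s|<s_0$, and Gronwall's inequality gives $\|z_s\|_k\le k^C$ there.

On $U$, the $j$-th derivative of $z_s$ at $s=0$ equals $\partial_y^jz$ as a distribution. Cauchy's inequality completes the proof. ∎

For $x\in\Omega$ define
$$|y|_x=\frac{|y|}{\ell}+\max_S\frac{|\pi_Sy|}{\operatorname{dist}(x,S)},$$
where $S$ runs over the edges and vertices. The distance to the faces does not appear.

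**Lemma 8.** *If $x\in\Omega$ and $d_1(x)\ge\varepsilon$, then for all $y\in\mathbb R^3$ and $j\ge0$,*
$$|\partial_y^jz(x)|\le(k/\varepsilon)^C\,j!\,(C|y|_x)^j.$$

*Proof.* **Step 1: interior polydiscs.** Let $e_1,e_2,e_3$ be orthonormal and let $\ell\ge R_1\ge R_2\ge R_3>0$. Suppose that $B(x',R_3)\subset\Omega$, and that $e_i$ is tangent to every stratum meeting $B(x',R_i)$.

Let $\chi$ be a smooth cutoff supported in $B(0,1)$ and equal to one on $B(0,\frac12)$. Apply Lemma 7 to
$$X=c\sum_i\theta_iR_ie_i\,\chi\big((\cdot-x')/R_i\big),\qquad\theta\in[-1,1]^3.$$
By polarization, the $L^2$ norm of $\prod_i(R_i\partial_{e_i})^{\alpha_i}z$ on $B(x',R_3/2)$ is at most $k^CC^{|\alpha|}|\alpha|!$. The scaled embedding $H^2\subset C^0$ gives pointwise bounds of the same form, with an extra factor $R_3^{-3/2}$.

Thus $z$ is real analytic in $\Omega$. In the frame $(e_i)$, its Taylor series at $x'$ converges on $\{|\zeta_i|<c_1R_i\}$ and is bounded there by $k^CR_3^{-3/2}$. The constant $c_1\le\frac12$ is independent of the radii.

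**Step 2: continuation across a face.** Let $x\in\Omega$ and $\ell\ge R_1\ge R_2$. Suppose that $e_1$ is tangent to every stratum meeting $B(x,2R_1)$. Suppose also that $B(x,2R_2)$ meets no stratum except possibly one face, tangent to $e_1$ and $e_2$. If there is such a face, orient $e_3$ from it towards $x$.

For $0<\delta<1$, Step 1 applies at $x'=x+\delta R_2e_3$ with $R_3=\delta R_2$. Use the coordinates
$$t\mapsto x'+R_1t_1e_1+R_2t_2e_2+R_2t_3e_3,$$
and put $\kappa=kR_2\le\log k$. The differential equation for $z$ becomes
$$\sum_{|\alpha|\le2}\kappa^{2-|\alpha|}c_\alpha(t)\,\partial_t^\alpha z=\kappa^2g.$$
The matrices $c_\alpha$ are holomorphic and uniformly bounded for $|t_i|<c_1$, because $R_2\le R_1$ and $k^{-1}\nabla A$ is bounded.

The coefficient of $\partial_{t_3}^2$ has a uniformly bounded inverse there. At $t=0$ this follows by testing (H2) with $\varphi(x)e^{i\tau e_3\cdot x}\eta$, where $\varphi\in C_c^\infty(\Omega)$ and $\eta\in\mathbb C^N$, and letting $\tau\to\infty$. On the polydisc the coefficient varies by only $O(\ell\sqrt k)=o(1)$.

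Following Agmon, add a variable and set $Z=e^{\kappa t_0}z$. Each factor $\kappa$ on the left becomes $\partial_{t_0}$, so the operator no longer contains a large parameter. By Step 1, the source and the Cauchy data of $Z$ on $t_3=0$ are holomorphic on the polydisc of radius $c_1$. They are bounded there by $W=C_\delta k^CR_2^{-3/2}$.

We use the linear Cauchy–Kovalevskaya theorem in the form given by its majorant proof [13, Ch. 3]. It says that the solution extends to a polydisc of radius $c_2$ and is bounded there by $CW$. The constants $c_2$ and $C$ depend only on $c_1$, $N$ and the bounds on the coefficients and on the inverse above. In particular, $c_2<1$ does not depend on $\delta$.

Choose $\delta=c_2/2$. The extension agrees with $z$ near $x$, by analytic continuation along the segment $[x',x]\subset\Omega$. Hence
$$z\text{ extends to the polydisc at }x\text{ with radii }cR_1,\,cR_2,\,cR_2,\text{ with bound }k^CR_2^{-3/2}.\tag{8}$$

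**Step 3: choice of radii.** Put $R_2=\frac12c_0\min(\ell,d_1(x))$.

If $B(x,c_0d_0(x))$ meets an edge $S$, take $e_1$ along $S$ and $R_1=\frac12c_0\min(\ell,d_0(x))$. By (P2), $d_1(x)=\operatorname{dist}(x,S)$. Otherwise $d_1(x)\ge c_0d_0(x)$, and we take $R_1=R_2$.

In both cases (P1) and (P2) provide a frame as in Step 2, and
$$|y_1|/R_1+(|y_2|+|y_3|)/R_2\le C|y|_x.$$
Apply Cauchy's inequality to (8) on the complex line through $x$ in direction $y$. ∎

## 5. Piecewise polynomials

**Lemma 9.** *Let $K$ be a tetrahedron of bounded diameter containing a ball of radius $r\le1$. Suppose that $|\partial_y^jw|\le Wj!\,\Theta^j$ in the interior of $K$, for all $j\ge0$ and $y\in K-K$. If $2\le n\le p/3$ and $\Theta n\le p$, there is a polynomial $q$ of degree at most $p$ with*
$$\|w-q\|_{H^1(K)}\le Cr^{-1}p^2\,W\,(C\Theta n/p)^{n/2}.$$

*Proof.* Map $K$ affinely to a reference tetrahedron in $Q=(-1,1)^3$. Polarization gives $|\partial^\alpha w|\le W|\alpha|!(C\Theta)^{|\alpha|}$. By convexity, the Taylor series of $w$ agree on overlaps. They extend $w$ to a neighbourhood of width $c/\Theta$, with bounds of the same form.

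Take an Ehrenpreis cutoff $\chi$ [12, §1.4]: it equals one on the tetrahedron, is supported in that neighbourhood, and satisfies $|\partial^\alpha\chi|\le(C\Theta n)^{|\alpha|}$ for $|\alpha|\le n$. Then $f=\chi w$ satisfies $|\partial^\alpha f|\le CW(C\Theta n)^{|\alpha|}$ for $|\alpha|\le n$.

Let $q$ be the $L^2(Q)$ projection of $f$ onto polynomials of degree $p'=\lfloor p/3\rfloor$ in each variable. The Legendre estimate [19, §3.3] gives
$$\|f-q\|_Q\le\Big(\frac{(p'+1-n)!}{(p'+1+n)!}\Big)^{1/2}\sum_i\|\partial_i^nf\|_Q\le CW(C\Theta n/p)^n.$$
The polynomial inverse inequality gives $\|f-q\|_{H^2(Q)}\le Cp^4W$. Interpolate between these bounds and map back. ∎

We use this with $n=\lfloor\frac\beta3\log k\rfloor$ and $\Theta=C(h/\ell+G)$. By (3), $\Theta n/p\le C\beta c_*$. Therefore
$$(C\Theta n/p)^{n/2}\le k^{-M}\quad\text{for any prescribed }M,\text{ once }c_*\text{ is small.}\tag{9}$$

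For a mesh triangle $\tau$, put $Z_\tau=Z_F$ if $\tau\subset\overline F$, and $Z_\tau=\{(c,c):c\in\mathbb C^N\}$ otherwise. Let $[q]_\tau$ be the orthogonal projection of $(q^+,q^-)$ onto $Z_\tau^\perp$. An elementwise $H^1$ function lies in $V$ exactly when all these defects vanish.

The next lemma is a version of Oswald averaging whose constant depends on neither the degree nor the element shapes.

**Lemma 10.** *Suppose that at most $\nu$ elements share a point. For every elementwise polynomial $q$ of degree at most $p$, where $p\ge1$, there is $v\in V_p$ with*
$$\|q-v\|_{L^\infty(K)}\le C\max_{\tau\cap K\ne\emptyset}\|[q]_\tau\|_{L^\infty(\tau)}\quad\text{for all }K.$$

*Proof.* Write a polynomial $f$ on a simplex as a homogeneous polynomial of degree $p$ in the barycentric coordinates $\lambda$. For a subsimplex $\sigma$, let $f_\sigma$ collect the monomials that involve exactly the vertices of $\sigma$. Then $f=\sum_\sigma f_\sigma$, and
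$$f_\sigma(\lambda)=\sum_{\sigma'\subset\sigma}(-1)^{|\sigma\setminus\sigma'|}f(\lambda|_{\sigma'}),$$
where $\lambda|_{\sigma'}$ sets the coordinates outside $\sigma'$ to zero. By homogeneity, $|f_\sigma|\le16\|f\|_\infty$ on the set $\{\lambda\ge0,\ \sum\lambda_i\le1\}$.

For each simplex $\sigma$ of the mesh, form the tuple $q_\sigma=((q|_K)_\sigma)_{K\supset\sigma}$. Let $L_\sigma$ be the constant matrix that sends a tuple of values $(c_K)_{K\supset\sigma}$ to its defects $([c]_\tau)_{\tau\supset\sigma}$. The decomposition commutes with restriction to triangles, so the components of $L_\sigma q_\sigma$ are $([q]_\tau)_\sigma$.

Let $v_\sigma$ be the orthogonal projection of $q_\sigma$ onto $\ker L_\sigma$. Only finitely many matrices $L_\sigma$ can occur, so $|q_\sigma-v_\sigma|\le C|L_\sigma q_\sigma|$ pointwise. Summing the $v_\sigma$ on each element gives a function with no defects that satisfies the stated bound. ∎

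Put $\mathcal N_K(f)=\|f\|_K+\sum_y\|\partial_yf\|_K$, where $y$ runs over the edge vectors of $K$.

**Lemma 11.** *Assume (M3) and $p\le k^2$. If $u\in V$ and $q$ is an elementwise polynomial of degree at most $p$, then*
$$\min_{v\in V_p}\|u-v\|_{H^1(\Omega)}^2\le k^C\max_K\Big(\|u-q\|_{H^1(K)}^2+\varepsilon^{-2}\|u-q\|_K\,\mathcal N_K(u-q)\Big).$$

*Proof.* We have $[q]_\tau=[q-u]_\tau$. Nikolskii's inequality and the multiplicative trace inequality, both applied on reference simplices, give
$$\|[q]_\tau\|_{L^\infty(\tau)}^2\le Cp^4\sum_{K'\supset\tau}|K'|^{-1}\|u-q\|_{K'}\,\mathcal N_{K'}(u-q).$$
Take $v$ from Lemma 10. Markov's inequality gives
$$\|q-v\|_{H^1(K)}^2\le Cp^4k^{2\nu}\varepsilon^{-2}|K|\,\|q-v\|_{L^\infty(K)}^2.$$
Combine these bounds, use $|K|/|K'|\le k^\nu$, and sum over the at most $k^\nu$ elements. ∎

Lemmas 10 and 11 hold for smooth meshes with the same proofs, with all element norms taken on $K^\flat$.

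## 6. Energy near the edges

Let $\Omega_r=\{x\in\Omega:d_1(x)<r\}$ and $E(r)=\|\nabla z\|_{\Omega_r}^2$.

**Lemma 12.** *There is $\gamma\in(0,1)$, independent of $k$, such that $E(r)\le k^Cr^{2\gamma}$ for $0<r\le1$.*

*Proof.* We use Widman's hole-filling argument. Let $\mathcal T_r$ be the uniform edgewise subdivision [7] of $\mathcal T_0$ in which each edge is divided into $n\approx C/r$ parts. It is uniformly shape regular, has bounded valence, and has element diameters between $cr$ and $r/10$.

For $K\in\mathcal T_r$, use its barycentric coordinates to define the convex set
$$K^\sharp=\{x\in K:\lambda_i+\lambda_j\ge\tfrac14\text{ for all }i\ne j\}.$$
It contains a fixed central portion of each triangle of $K$, the same from both sides.

We claim that $K^\sharp\cap\Omega_{c_3r}=\emptyset$ for some constant $c_3\in(0,\frac12)$. Let $K\subset T\in\mathcal T_0$. Each edge of $T$ is the zero set of a sum of two barycentric coordinates of $T$. That sum is at least $1/n$ at two vertices of $K$, hence at least $1/(4n)$ on $K^\sharp$. Since $\Sigma\cap T$ lies in the edges of $T$, the claim follows from (4).

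Let $q|_K$ be the mean of $z$ over $K^\sharp$. Since $[z]_\tau=0$, the trace and Poincaré inequalities on the sets $K^\sharp$ give
$$|[q]_\tau|\le Cr^{-1/2}\sum_{K\supset\tau}\|\nabla z\|_{K^\sharp}.$$
Lemma 10 with $p=1$ provides a piecewise linear $v\in V$ such that
$$\|\nabla v\|_K\le Cm_K,\qquad\|z-v\|_K\le Cr(\|\nabla z\|_K+m_K),\qquad m_K=\sum_{J\cap K\ne\emptyset}\|\nabla z\|_{J^\sharp},\tag{10}$$
where $J$ runs over $\mathcal T_r$.

Take $0\le\chi\le1$ equal to one on $\Omega_r$ and zero outside $\Omega_{2r}$, with $|\nabla\chi|\le1/r$. Set $\varphi=\chi(z-v)\in V$. Then
$$\nabla(z-\varphi)=(1-\chi)\nabla z+\chi\nabla v-(z-v)\otimes\nabla\chi.$$
Elements meeting the support of $\nabla\chi$ do not meet $\Omega_{r/2}$. So (10) gives
$$\|\nabla(z-\varphi)\|_{\Omega_{2r}}^2\le C\big(E(3r)-E(c_3r)\big).\tag{11}$$

Also by (10), $\|\varphi\|_{H^1(\Omega)}\le k^C$ and $\|\varphi\|\le k^Cr$. Hence $\|\operatorname{tr}\varphi\|_\Gamma\le k^Cr^{1/2}$. The embedding $H^1\subset L^6$ and the bound $|\Omega_{2r}|\le Cr^2$ give $\|z-\varphi\|_{\Omega_{2r}}\le k^Cr^{2/3}$.

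Apply (H2) to $b(\varphi,\varphi)=(g,\varphi)-b(z-\varphi,\varphi)$. By the preceding bounds, all terms except the one containing two gradients are at most $k^Cr^{1/2}$. Thus
$$\|\nabla\varphi\|^2\le C\|\nabla(z-\varphi)\|_{\Omega_{2r}}^2+k^Cr^{1/2}.$$
With (11) this gives $E(c_3r)\le C(E(3r)-E(c_3r))+k^Cr^{1/2}$, so
$$E(c_3r)\le\frac{C}{C+1}E(3r)+k^Cr^{1/2}.$$
The factor $C/(C+1)$ is independent of $k$, and $E\le k^C$. Iteration proves the lemma. ∎

## 7. Proof of Proposition 6

Put $\Theta=C(h/\ell+G)$. On each element $K$ we construct a function $w_K$ with
$$|\partial_y^jw_K|\le(k/\varepsilon)^Cj!\,\Theta^j\qquad(y\in K-K,\ j\ge0)\tag{12}$$
and
$$\|z-w_K\|_{H^1(K)}\le k^C\varepsilon^\gamma,\qquad\|z-w_K\|_K\le k^C\varepsilon^{1+\gamma},\qquad\mathcal N_K(z-w_K)\le k^C\varepsilon.\tag{13}$$
Let $\varrho=\min_Kd_0$ and $C_1=4(2\nu+1)/c_0$.

**Case 1: $\min_Kd_1\ge\varepsilon$.** Take $w_K=z$. By (M1) and (M2), $|y|_x\le h/\ell+4G$ for $x\in K$ and $y\in K-K$. Lemma 8 gives (12), and (13) is trivial.

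**Case 2: $\min_Kd_1<\varepsilon$ and $\varrho\le C_1\varepsilon$.** By (M2), $K$ has diameter at most $C\varepsilon$, so its interior lies in $\Omega_{C\varepsilon}$. Let $w_K$ be the mean of $z$ on $K$. Then (12) follows from (M3). The Poincaré inequality on convex sets, whose constant depends only on the diameter, and Lemma 12 give (13).

**Case 3: $\min_Kd_1<\varepsilon$ and $\varrho>C_1\varepsilon$.** Some point of $K$ is within $\varepsilon$ of an edge $S$. Let $e$ be the unit direction of $S$. By (M2), all of $K$ is within $(2\nu+1)\varepsilon<c_0\varrho/4$ of the line through $S$.

The projection $I$ of $K$ onto that line meets $S$ and stays at distance at least $\varrho/2$ from the vertices. Hence $I\subset S$. Let $D$ be the open prism over $I$ with cross-section the interior of $\pi_SK$, and put $R=\min(\ell,c_0\varrho/4)$. By (P2) at the points of $I$, the vector $e$ is tangent to every stratum that meets the $R$-neighbourhood of $D$.

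Consider a maximal segment of $D$ parallel to $e$. Its intersection with $\Gamma$ is closed, and by tangency it is also open in the segment. The segment passes through the interior of $K$, so it misses $\Gamma$. Therefore $D\subset\Omega_{C\varepsilon}$.

Apply Lemma 7 to $X=cRe\chi$, where $\chi=1$ on $D$, $\chi$ is supported in the $R$-neighbourhood of $D$, and $|\nabla\chi|\le C/R$. This gives
$$\|\partial_e^jz\|_{H^1(D)}\le k^Cj!\,(C/R)^j.\tag{14}$$

Let $w_K$ be the cross-sectional mean of $z$ on $D$, a function of the edge variable alone. By (M1) and (M2), $\operatorname{diam}K\le\min(h,4G\varrho)$, so
$$\operatorname{diam}K/R\le C(h/\ell+G)\le k^C.\tag{15}$$
The prism contains a ball of radius $k^{-\nu}\varepsilon$. Hence (14), (15) and the Sobolev inequality on $I$ give (12).

The cross-sections are convex and have diameter at most $C\varepsilon$. The Poincaré inequality on them gives
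$$\|z-w_K\|_D\le C\varepsilon\|\nabla z\|_D,\qquad\|\partial_e(z-w_K)\|_D\le C\varepsilon\|\nabla\partial_ez\|_D\le k^C\varepsilon/R.$$
Also $\|\nabla(z-w_K)\|_D\le2\|\nabla z\|_D\le k^C\varepsilon^\gamma$ by Lemma 12. Each edge vector of $K$ has transverse part at most $C\varepsilon$ and, by (15), longitudinal part at most $k^CR$. This proves (13).

**Conclusion.** By (12), Lemma 9 and (9), for small $c_*$ there are polynomials $q_K$ of degree at most $p$ with $\|w_K-q_K\|_{H^1(K)}\le\varepsilon^2$. Then (13) also holds with $q_K$ in place of $w_K$. Lemma 11 gives
$$\min_{v\in V_p}\|z-v\|_{H^1(\Omega)}^2\le k^C(\varepsilon^{2\gamma}+\varepsilon^\gamma).$$
The exponents in (13) and in Lemma 11 do not depend on $L$ or $\beta$. This proves Proposition 6, and with it Theorem 1. ∎

## 8. Proof of Corollary 2

Let $1/k\le h,G\le1$, and put $s(t)=c\min(h,G(t+\varepsilon))$ with $c$ small. Divide $[0,1]$ into
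$$n=\Big\lceil\int_0^1\frac{dt}{s(t)}\Big\rceil\le C\big(h^{-1}+G^{-1}\log(1/\varepsilon)\big)$$
intervals of equal measure $dt/s(t)$. Since $s$ is $c$-Lipschitz, each interval has length comparable to $s(t)$ at any of its points.

For $T\in\mathcal T_0$ and a vertex $a$ of $T$, let $Q\subset T$ be the cell on which $\lambda_a$ is the largest barycentric coordinate. The coordinates $y_b=\lambda_b/\lambda_a$, for $b\ne a$, identify $Q$ with $[0,1]^3$ by a bi-Lipschitz projective map.

Take the product partition of this cube. Split each box into the six Kuhn tetrahedra around the diagonal from its lowest to its highest corner. Projective maps preserve tetrahedra. The construction is symmetric in the coordinates and agrees on common faces of cells. It therefore gives a mesh with $O(n^3)$ elements that satisfies (M1).

To check (M2), let $x,x'$ lie in an element of $Q$. Let $\sigma\subset\overline S$ be an edge of $\mathcal T_0$ nearest to $x$, or $\sigma=S$ if $S$ is a vertex. There are two cases.

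- If $\sigma\cap Q\subset\{a\}$, then (4) gives $\max_by_b(x)\le C\operatorname{dist}(x,S)$. Hence $|x-x'|\le CcG(\operatorname{dist}(x,S)+\varepsilon)$.
- Otherwise, after relabelling, $\sigma\cap Q=\{y_2=y_3=0\}$, and (4) gives $y_2(x)+y_3(x)\le C\operatorname{dist}(x,S)$. Since $\lambda_b=y_b/(1+y_1+y_2+y_3)$,
$$|\pi_S(x-x')|\le C\sum_{b=2,3}|\lambda_b(x)-\lambda_b(x')|\le CcG\big(y_2(x)+y_3(x)+\varepsilon\big).$$

So (M2) holds for small $c$.

An element containing $x$ has volume comparable to $\prod_bs(y_b(x))$, and this product is the same for every cell containing $x$. Each element contains a ball of radius at least a constant times $\varepsilon/k$. The valence is bounded, and $n\le k^2$ for large $k$. Thus (M3) holds with $\nu$ depending only on $\mathcal T_0$.

Finally take $\beta=1$, $L=L_0$, $p=\lceil\log k\rceil$, $h=c_*p/k$ and $G=\min(1,c_*)$. Theorem 1 applies, and
$$\dim V_p=O(p^3n^3)=O\big((k+\log^2k)^3\big)=O(k^3).\qquad∎$$

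This mesh is also refined towards the triangles of $\mathcal T_0$. That is only for convenience; Theorem 1 does not require it.

## 9. Proof of Theorem 3

Take $\Lambda=\Lambda_0$. Given $g\in\mathcal G$, let $z$ solve $a(w,z)=(w,g)$ for all $w\in V$. By Lemma 5, it suffices to approximate $z$ from $V_p$ to within $k^{-1}$. Below, $M$ is a large integer, and the exponents denoted by $C$ do not depend on it.

**Flattening.** Cover $\overline\Omega$ by finitely many sets $\Psi(\frac12B)$, where $B$ is a ball, $\frac12B$ is the concentric ball of half the radius, and $\Psi^{-1}(\Gamma)\cap B$ is empty or an equatorial disc. We can take each $\Psi$ to be a rigid motion composed with a shear $(x',x_3)\mapsto(x',x_3+f(x'))$, where $f\in C_c^\infty(\mathbb R^2)$. It is a volume-preserving diffeomorphism of $\mathbb R^3$.

Pull the whole problem back by one such $\Psi$. The form keeps type (1), and the hypotheses hold with new constants. Smooth its coefficients as in Section 3, and replace the source $g\circ\Psi$ by $g\circ\tilde\Psi$.

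By (6), $D\tilde\Psi$ is bounded on $\mathcal Z$. Hence $|\operatorname{Im}\tilde\Psi|\le C\ell$ and $|g\circ\tilde\Psi|\le k^C$ on $\mathcal Z$. Also by (6), the form and the source have changed by at most $k^{C-M}$. By (H3), the new solution $z^*$ exists, solves a holomorphic problem, and satisfies
$$\|z\circ\Psi-z^*\|_{H^1(\Psi^{-1}\Omega)}\le k^{C-M}.\tag{16}$$

The proof of Lemma 7 applies to vector fields supported in $B$ and tangent to the disc, since the deformation is the identity outside $B$. So Steps 1 and 2 of Lemma 8 apply in $\frac12B$, with $R_1=R_2=\ell$.

Each component of $\frac12B\cap\Psi^{-1}\Omega$ is a ball or a half-ball, hence convex. By (8), the restriction of $z^*$ to it extends holomorphically to a complex neighbourhood of width $c\ell$, with bound $k^C$.

**Smoothing the element maps.** If $h_0$ is small, every element $K$ lies in some $\Psi(\frac12B)$. Then $H=\Psi^{-1}\circ\mathcal R_K$ maps $K^\flat$ into the closure of one of these components.

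Since $K^\flat$ is convex, Whitney's theorem extends $H$ to $\mathbb R^3$ with derivatives of orders $1,\dots,M+1$ bounded by $C_M$. By (6),
$$\|H-\tilde H\|_{W^{1,\infty}}\le C_Mk^{-M},\qquad\sup_{\mathcal Z}|D\tilde H|\le C_M.$$
So $w_K=z^*\circ\tilde H$ is holomorphic and bounded by $k^C$ on a complex neighbourhood of $K^\flat$ of width $c_M\ell$.

The first and second derivatives of the extension of $z^*$ are at most $k^C$ near $H(K^\flat)$. With (16), this gives
$$\|z\circ\mathcal R_K-w_K\|_{H^1(K^\flat)}\le k^{C-M}.$$

Apply Lemma 9 with $\Theta=C_Mh/\ell$. As in (9), for small $c_*$ it gives a polynomial within $k^{-M}$ of $w_K$ in $H^1(K^\flat)$. Lemma 11 with $\varepsilon=1$ now gives $v\in V_p$ with $\|z-v\|_{H^1(\Omega)}\le k^{C-M}$. Choose $M\ge C+1$, then $c_*$, then $k_0$. ∎

The obstruction suggested in [11] comes from estimating $p$ derivatives of the element map. The proof above avoids it because only $M+1$ derivatives are used, with $M$ independent of $k$ and $p$.

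## 10. Proof of Theorem 4

Put $t=\lceil\log k\rceil$. For $\xi\in\mathbb N^3\cap[tk,2tk]^3$, define
$$\theta_\xi=\prod_{i=1}^3\cos\xi_ix_i,\qquad l_\xi(v)=k^{-1}\int_\Omega\theta_\xi\sin(kx_1)\,\partial_1v.$$
Bessel's inequality gives $\sum_\xi|l_\xi(v)|^2\le C\|v\|_k^2$. Sum this over an orthonormal basis of $W_k$. There are at least $(tk)^3$ indices $\xi$, so one of them satisfies
$$|l_\xi(v)|\le Ct^{-3/2}\|v\|_k\qquad(v\in W_k).\tag{17}$$

For this $\xi$, set $A_k=1+tk^{-m}\theta_\xi$. The stated bounds on $A_k$ and (H2) are immediate. Since $\operatorname{Im}a(v,v)=-k^{-m}\|v\|^2$, (H2) gives $|a(v,v)|\ge ck^{-m}\|v\|_k^2$. This proves (H3).

Let $\phi\in W_k$ be within $k^{-m}$ of the Neumann eigenfunction $\cos kx_1$. Then
$$a(v,\phi)=-tk^{-m}l_\xi(v)+O(k^{-m})\|v\|_k\qquad(v\in V).\tag{18}$$
Take
$$u=t^{-1}\sin(\xi_1x_1)\sin(kx_1)\cos(\xi_2x_2)\cos(\xi_3x_3).$$
Then $\|u\|_k\le C$, and
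$$l_\xi(u)=\frac{\xi_1}{tk}\int_\Omega\theta_\xi^2\sin^2(kx_1)+O(1/t)\ge c.$$
If $u_k\in W_k$ is a Galerkin approximation of $u$, then (17) and (18) give
$$ctk^{-m}\le|a(u,\phi)|=|a(u_k,\phi)|\le Ck^{-m}\|u_k\|_k.$$
Hence $\|u-u_k\|_k\ge ct$, while the best approximation error is at most $\|u\|_k\le C$. ∎

The spaces of Section 8 satisfy the hypotheses of Theorem 4 when $L$ is large and $c_*$ is small. This follows from Proposition 6 with $b(u,v)=(D_ku,D_kv)$ and $g=2\cos kx_1$. So $W^{m,\infty}$ in Theorem 1 cannot be replaced by $C^s$ for any $s<m$.
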